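\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbf P}
\newcommand{\ex}{\mathbf E}
\newcommand{\dv}{\mathbf d}
\newcommand{\cv}{\mathbf c}
\newcommand{\ve}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\Num}{\mathcal N}
\newcommand{\En}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\W}{\mathfrak W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\slack}{sl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Asymptotic Enumeration of Hypergraphs\\ for Almost Every Degree Sequence}
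\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed $k\ge3$, we prove an asymptotic formula for the number of $k$-uniform hypergraphs with a given degree sequence which holds for all but a vanishing proportion of degree sequences. Earlier formulae were known to apply only to an exponentially small proportion, and no efficiently computable formula can apply to all sequences unless $\mathrm P=\mathrm{NP}$. We also show that a uniformly random degree sequence of length $n$ has $\exp(\Theta(n^{k-1/2}))$ realisations, and that the normalised exponent converges to a Rayleigh distribution.
\end{abstract}

\section{Introduction}

Counting the graphs with a prescribed degree sequence is a basic problem of asymptotic enumeration. Formulae were found first for sparse graphs~\cite{bc78,mw91} and for dense graphs~\cite{bh13,mw90}, and Liebenau and Wormald~\cite{lw24} closed the gap between these ranges for nearly regular sequences. For hypergraphs of fixed edge size, the same stage was reached through the work of Kam\v cev, Liebenau and Wormald~\cite{klw22} and of Greenhill, Isaev, Makai and McKay~\cite{gimm23}.

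These results cover the degree sequences of almost all hypergraphs. They do not cover most degree sequences: the sequences to which they apply form an exponentially small proportion of those that occur. Some sequences must be left out, since for each $k\ge3$ it is NP-complete to decide whether a sequence has even one $k$-uniform realisation~\cite{dlmo18}. Our contribution is to show that a single formula gives the right answer for almost every degree sequence.

We need some notation. A \emph{$k$-graph} on $V=[n]$ is a set of $k$-subsets of $V$. Let $\Num(\dv)$ be the number of $k$-graphs with degree sequence $\dv=(d_1,\dots,d_n)$, and call $\dv$ \emph{$k$-graphical} if $\Num(\dv)>0$. Throughout, $k\ge3$ is fixed, $n\to\infty$, and $K$ ranges over the $k$-subsets of $V$. We write $\ve_K$ for the indicator vector of $K$, and $\alpha_K=\sum_{v\in K}\alpha_v$ for $\alpha\in\R^n$. Every $k$-graphical sequence lies in $Z\cap L$, where
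\[
Z=\Big\{\sum_K x(K)\ve_K:0\le x(K)\le1\Big\},\qquad L=\Big\{z\in\Z^n: k\text{ divides }\sum_v z_v\Big\}.
\]
For $\dv$ in the interior of $Z$ there is a unique $\beta\in\R^n$, the \emph{saddle point}, such that
\begin{equation}\label{eq:saddle}
\sum_{K\ni v}p_K=d_v\quad\text{for all }v\in V,\qquad\text{where }p_K=\frac{e^{\beta_K}}{1+e^{\beta_K}}.
\end{equation}
Put $w_K=p_K(1-p_K)$, and define the entropy and the covariance matrix by
\[
H(\dv)=-\sum_K\big(p_K\log p_K+(1-p_K)\log(1-p_K)\big),\qquad A(\dv)=\sum_K w_K\ve_K\ve_K^{\mathsf T}.
\]

\begin{thm}\label{t:main}
Let $k\ge3$ be fixed. There is a set $\W\subseteq Z\cap L$ of interior points of $Z$, with $|\W|\sim|Z\cap L|$, such that for every fixed $\eps>0$ and uniformly for $\dv\in\W$,
\begin{equation}\label{eq:main}
\Num(\dv)=\frac{k\,e^{H(\dv)}}{\sqrt{(2\pi)^n\det A(\dv)}}\,\big(1+O(n^{5/2-k+\eps})\big).
\end{equation}
In particular, \eqref{eq:main} holds for all but a proportion $o(1)$ of the $k$-graphical sequences of length~$n$.
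\end{thm}

The set $\W$ is defined in Proposition~\ref{p:typical} by two conditions on the degrees. Our second result determines how many realisations a degree sequence usually has. The answer is not concentrated, even on a logarithmic scale.

\begin{thm}\label{t:rayleigh}
For each fixed $k\ge3$ there is a constant $b_k>0$ with the following property. If $\dv$ is chosen uniformly from the $k$-graphical sequences of length $n$, then for every $x\ge0$,
\[
\pr\big(\log\Num(\dv)\ge x\,n^{k-1/2}\big)\longrightarrow e^{-b_kx^2}.
\]
\end{thm}

The constant is given in~\eqref{eq:bk} in terms of the solution of a variational problem.

\subsection*{Existing results and methods}

Switchings give formulae for sparse hypergraphs; see Dudek, Frieze, Ruci\'nski and \v Sileikis~\cite{dfrs13} and Blinovsky and Greenhill~\cite{bg16}. Kuperberg, Lovett and Peled~\cite{klp17} counted dense regular $k$-graphs for large $k$. Kam\v cev, Liebenau and Wormald~\cite{klw22} used recursions and a contraction argument to treat sparse sequences, and nearly regular sequences up to a small constant density.

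The closest result to ours is due to Greenhill, Isaev, Makai and McKay~\cite{gimm23}. They obtained the main term of~\eqref{eq:main}, which is the maximum entropy Gaussian estimate of Barvinok and Hartigan~\cite{bh10}, by the saddle point method going back to~\cite{mw90}. For fixed $k$ they require the hypergraph and its complement to have average degree $\omega(n\log n)$, and they assume that $\max_{u,v}|\beta_u-\beta_v|=O(1)$. Unlike the present paper, both~\cite{klw22} and~\cite{gimm23} allow $k$ to grow.

A typical degree sequence is far from satisfying such an assumption. We shall see that it lies very close to the boundary of $Z$, and that the $\beta_v$ are spread over a range of order at least $\sqrt n$. Consequently almost all the $p_K$ are extremely close to $0$ or $1$. The remaining $k$-sets could, for all one knows in advance, satisfy additional linear relations or congruences, and these would invalidate~\eqref{eq:main}. Arithmetic obstructions do occur: Liu~\cite{liu13} showed that $Z\cap L$ contains sequences which are not $k$-graphical. For hypergraphs with unrestricted edge sizes, Bach, Eisenbrand and Pinchasi~\cite{bep23} proved that almost all integer points of the corresponding polytope have at least one realisation.

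\subsection*{Our method}

We use the convexity of $Z$ to show that the normalised degrees of a random point of $Z$ follow a fixed density $r$, with estimates valid down to very short intervals. Through~\eqref{eq:saddle}, this says that the empirical distribution of the $\beta_v$ nearly solves a convolution equation. We prove that any approximate solution is smooth on the scale of its own spread, so that the bulk of the $\beta_v$ has no gaps. The extreme vertices are controlled by the strict inequality $(k-1)r(0)<1$, which we derive from the variational problem defining $r$.

We then estimate the Fourier integral for $\Num(\dv)$. In the bulk we compare vertices with nearly equal parameters, in the spirit of the degree switchings of~\cite{klw22,lw24}. Ginibre's correlation inequality lets us attach the other vertices one or two at a time.

\subsection*{A conjecture}

Our use of compactness confines us to fixed $k$, and it gives no explicit rate for the proportion of exceptional sequences. We expect the first restriction to be unnecessary.

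\begin{conj}
For every $k=k(n)$ with $3\le k\le n-3$, formula~\eqref{eq:main} holds with relative error $o(1)$ for all but a proportion $o(1)$ of the $k$-graphical sequences.
\end{conj}

\subsection*{Structure of the paper}

Section~\ref{s:prelim} collects notation and tools. Section~\ref{s:fourier} gives a sufficient condition for~\eqref{eq:main}. Typical sequences are described in Section~\ref{s:typical}, and their saddle points in Sections~\ref{s:saddle} and~\ref{s:extreme}. Both theorems are deduced in Section~\ref{s:count}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

The following symbols are used throughout.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\hline
Symbol & Definition\\
\hline
$q$, $N$, $D$ & $k-1$, $\binom nk$, $\binom{n-1}{k-1}$\\
$y_v$ & the normalised degree $d_v/D$\\
$\nu$, $\mu$ & the empirical distributions of $(y_v)_{v\in V}$ and $(\beta_v)_{v\in V}$\\
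$\cv$ & the centre $(D/2,\dots,D/2)$ of $Z$\\
$Z_\delta$, $\bar Z$ & $\cv+(1-\delta)(Z-\cv)$ and $D^{-1}Z$\\
$p(x)$, $w(x)$ & $e^x/(1+e^x)$ and $p'(x)=p(x)(1-p(x))$\\
$\zeta$ & $(\log n)^4/n$\\
\hline
\end{tabular}
\end{center}

Note that $w$ is an even probability density with $|w'|\le w$. The positive constants $c$ and $C$ depend only on $k$ and may change between occurrences. We write $f\lesssim g$ for $f=O(g)$, and all inequalities are asserted for large $n$. To prove an estimate uniformly over a family of points, we prove it along an arbitrary sequence $\dv(n)$ from that family.

\subsection{The degree polytope}

If $|t_v|\le D/(8k)$ for all $v$, put
\[
\alpha_v=\frac{n-1}{(n-k)D}\Big(t_v-\frac{q}{k(n-1)}\sum_ut_u\Big).
\]
Then $|\alpha_v|\le1/(2k)$, and the weights $x(K)=\frac12+\alpha_K$ give each $v$ the degree $D/2+t_v$. By convexity,
\begin{equation}\label{eq:cube}
Z_\delta+[-\delta D/(8k),\,\delta D/(8k)]^n\subseteq Z\qquad(0\le\delta\le1).
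\end{equation}
The box $P=[0,k)\times[0,1)^{n-1}$ is a fundamental domain of $L$. By~\eqref{eq:cube}, the set $(Z\cap L)+P$ lies between two dilates of $Z$ with ratios $1\pm O(1/D)$. Since $n/D\to0$, we obtain the following.

\begin{lemma}\label{l:round}
The sum of independent uniformly random points of $Z\cap L$ and of $P$ is within total variation distance $o(1)$ of a uniformly random point of $Z$.
\end{lemma}

We allow $\dv$ to be any real interior point of $Z$. The saddle point minimises the strictly convex function $\sum_K\log(1+e^{\beta_K})-\beta\cdot\dv$, and the minimum equals $H(\dv)$. Hence $H$ is concave with gradient $-\beta$, and it extends to a nonnegative concave function on $Z$. For $\alpha\in\R^n$ define the \emph{slack}
\begin{equation}\label{eq:slack}
\slack(\alpha)=\frac12\sum_K|\alpha_K|-\alpha\cdot(\dv-\cv)=\sum_K|\alpha_K|\,\big|p_K-\one_{\{\alpha_K>0\}}\big|.
\end{equation}
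A point $\dv'$ lies in $Z$ if and only if $\alpha\cdot(\dv'-\dv)\le\slack(\alpha)$ for all $\alpha$. So~\eqref{eq:cube} gives
\begin{equation}\label{eq:depth}
\slack(\alpha)\ge\delta D\|\alpha\|_1/(8k)\qquad\text{if }\dv\in Z_\delta.
\end{equation}

\subsection{Probabilistic tools}

For a law $\nu$ on $[0,1]$ with density $r$, put $\Ent(\nu)=\int r\log r$. If $\nu$ has no density, put $\Ent(\nu)=\infty$. This functional is lower semicontinuous in the weak topology.

\begin{lemma}[Sanov; see {\cite[Theorem 6.2.10]{dz98}}]\label{l:sanov}
If $\mathcal C$ is a closed set of laws on $[0,1]$, then the points of $[0,1]^n$ with empirical distribution in $\mathcal C$ have volume $v_n$ satisfying $\limsup n^{-1}\log v_n\le-\inf_{\mathcal C}\Ent$.
\end{lemma}

\begin{lemma}[Ginibre~\cite{gin70}]\label{l:ginibre}
Let $\theta\in(\R/2\pi\Z)^n$ have density proportional to $\exp\big(\sum_iJ_i\cos(\theta\cdot a_i)\big)$, where $a_i\in\Z^n$ and $J_i\ge0$. For each $z\in\Z^n$, the expectation of $\cos(\theta\cdot z)$ is nondecreasing in every $J_i$.
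\end{lemma}

\begin{lemma}[Brascamp and Lieb {\cite[Theorem 5.1]{bl76}}]\label{l:bl}
Let $\theta$ have density proportional to $e^{-f}$ on a centrally symmetric convex subset of $\R^n$. Suppose that $f$ is even and its Hessian is at least a fixed positive definite matrix $M$. Then for $j\ge1$ and $z\in\R^n$, the moment $\ex|\theta\cdot z|^j$ is at most the corresponding moment of a centred Gaussian vector with covariance $M^{-1}$.
\end{lemma}

\section{The Fourier integral}\label{s:fourier}

In this section $\dv\in L$ is any interior point of $Z$. For $U\subseteq V$ let
\[
\En_U(\theta)=\sum_{K\subseteq U}w_K(1-\cos\theta_K),
\]
and let $\langle\cdot\rangle_U$ denote expectation under the density proportional to $e^{-\En_U}$ on $(\R/2\pi\Z)^U$. The function $\En=\En_V$ is periodic under $L^*=2\pi\Z^n+\frac{2\pi}k\Z\,(1,\dots,1)$. Put
\[
\tau=\big\langle\dist(\theta,L^*)^2\big\rangle_V,\qquad\sigma=\max_{u\ne v}A_{uv},\qquad\Lambda=\tau+\sigma\tau^2,
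\]
where the distance is Euclidean.

\begin{lemma}\label{l:llt}
If $\Lambda=o(1)$, then~\eqref{eq:main} holds with relative error $O(\Lambda)$.
\end{lemma}

\begin{proof}
Include each $K$ independently with probability $p_K$. Every $k$-graph with degree sequence $\dv$ then has probability $e^{-H}$, so Fourier inversion gives
\[
\Num(\dv)=\frac{k\,e^H}{(2\pi)^n}\int_{\R^n/L^*}\varphi(\theta)\,d\theta,\qquad\varphi(\theta)=e^{-i\theta\cdot\dv}\prod_K\big(1-p_K+p_Ke^{i\theta_K}\big).
\]
Here $|\varphi|\le e^{-\En}$. We must show that the integral is $(1+O(\Lambda))I_0$, where $I_0=\int_{\R^n}e^{-\theta^{\mathsf T}A\theta/2}d\theta$.

We first bound $\tr A^{-1}$ by integrating by parts, as in~\cite{mer67}. Let $z=k\ve_v$, and let $\partial$ be the derivative in the direction $A^{-1}z$. Then
\[
z^{\mathsf T}A^{-1}z\,\langle\cos k\theta_v\rangle_V=\langle\sin(k\theta_v)\,\partial\En\rangle_V,\qquad\langle(\partial\En)^2\rangle_V=\langle\partial^2\En\rangle_V\le z^{\mathsf T}A^{-1}z.
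\]
By Cauchy--Schwarz, $k^2(A^{-1})_{vv}\langle\cos k\theta_v\rangle_V^2\le\langle\sin^2k\theta_v\rangle_V$. Since $\langle\cos k\theta_v\rangle_V\ge1-k^2\tau/2$, summing over $v$ gives $\tr A^{-1}\le2\tau$.

Let $\ex$ refer to a centred Gaussian vector $\theta$ with covariance $A^{-1}$, and let $f_4=\sum_Kw_K\theta_K^4$. The weighted mean of the numbers $\theta_K$ with $K\ni v$ is $(A\theta)_v/A_{vv}$. Hence
\[
\sum_{K\ni v}w_K\theta_K^2\le\frac{(A\theta)_v^2}{A_{vv}}+\sum_{K\ni v}w_K(\theta_K-\theta_v)^2\le\frac{(A\theta)_v^2}{A_{vv}}+q\sigma\|\theta\|_2^2,
\]
which has expectation at most $1+2q\sigma\tau$. As $\ex\theta_K^4=3(\ex\theta_K^2)^2$, it follows that
\[
\ex f_4\le3k\sum_v\ex\theta_v^2\sum_{K\ni v}w_K\ex\theta_K^2=O(\Lambda).
\]

The ball $\Omega=\{\|\theta\|_2\le1/k\}$ embeds in $\R^n/L^*$. It has probability $1-O(\tau)$ under both the Gaussian measure and the measure proportional to $e^{-\En}$ on $\R^n/L^*$. On $\Omega$ the Hessian of $\En$ is at least $A/2$. So by Lemma~\ref{l:bl}, $f_4$ also has mean $O(\Lambda)$ under the second measure conditioned on $\Omega$. Thus $\Omega'=\Omega\cap\{f_4\le1\}$ has probability $1-O(\Lambda)$ under both measures. On $\Omega'$ we have $\En\ge\theta^{\mathsf T}A\theta/2-1$. Therefore the integral of $e^{-\En}$ over $\R^n/L^*$ is $O(I_0)$, and the integral of $|\varphi|$ outside $\Omega'$ is $O(\Lambda I_0)$.

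On $\Omega'$, Taylor's theorem and~\eqref{eq:saddle} give
\[
\varphi(\theta)=\exp\big(-\tfrac12\theta^{\mathsf T}A\theta-if_3+O(f_4)\big),\qquad f_3=\tfrac16\sum_Kw_K(1-2p_K)\theta_K^3.
\]
Since $\Omega'$ is symmetric and $f_3$ is odd, $\int_{\Omega'}\varphi=I_0(1+O(\Lambda+\ex f_3^2))$. By Cauchy--Schwarz, a vector $b=\sum_Kw_Kt(K)\ve_K$ satisfies $b^{\mathsf T}A^{-1}b\le\sum_Kw_Kt(K)^2$. Applying this to $\nabla f_3$, the Gaussian Poincar\'e inequality gives $\ex f_3^2\le\ex f_4/4=O(\Lambda)$.
\end{proof}

To estimate $\tau$, fix a vertex $o$. Put $z_o=k\ve_o$ and $z_v=\ve_v-\ve_o$ for $v\ne o$, so that $\ve_K=z_o+\sum_{v\in K\setminus\{o\}}z_v$. For $U\ni o$ and $z\in L$ supported on $U$, define
\[
|z|_U=\big\langle|1-e^{i\theta\cdot z}|^2\big\rangle_U^{1/2},\qquad b(U)=\max_{v\in U}|z_v|_U^2.
\]
The function $|\cdot|_U$ is even and satisfies the triangle inequality. By Lemma~\ref{l:ginibre}, it does not increase when $U$ is enlarged. Choosing a representative of $\theta$ modulo $L^*$ with $|\theta\cdot z_v|\le\pi$ for all $v$, we see that
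\begin{equation}\label{eq:tau}
\tau\lesssim n|z_o|_V^2+\sum_{v\ne o}|z_v|_V^2.
\end{equation}

\begin{lemma}\label{l:attach}
Let $o\in U$, and let $S$ be a nonempty set disjoint from $U$. Suppose that the sets $K$ with $S\subseteq K\subseteq S\cup U$ have total weight $\kappa=\sum w_K>0$. Then
\[
\Big|\sum_{v\in S}z_v\Big|_{U\cup S}^2\lesssim\frac1\kappa+b(U).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:ginibre} we may delete from $\En_{U\cup S}$ all terms other than those of $\En_U$ and those counted by $\kappa$. For the latter, write $\theta_K=\vartheta+\chi_K$, where $\vartheta=\sum_{v\in S}\theta\cdot z_v$. Each $\chi_K$ is a sum of at most $k$ terms $\theta\cdot z_u$ with $u\in U$. Let $\omega=\sum w_Ke^{i\chi_K}$. By Lemma~\ref{l:ginibre} again, $|\omega-\kappa|^2$ has mean $O(\kappa^2b(U))$.

Given $(\theta_u)_{u\in U}$, the angle $\vartheta$ has density proportional to $\exp(|\omega|\cos(\vartheta+\arg\omega))$. If $|\omega-\kappa|\le\kappa/2$, the conditional mean of $|1-e^{i\vartheta}|^2$ is therefore $O(1/\kappa+|\omega-\kappa|^2/\kappa^2)$. Otherwise this bound is trivial. Taking expectations completes the proof.
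\end{proof}

\section{Typical sequences}\label{s:typical}

In this section $y$ is a uniformly random point of $\bar Z$, and $\nu$ is its empirical distribution. For $S\subseteq V$ and $t\in[0,1]^S$, let $\bar Z(t)=\{y'\in\R^{V\setminus S}:(t,y')\in\bar Z\}$. We put $s=\lceil\log^2n\rceil$ and $C_1=16k^2$.

\begin{lemma}\label{l:resample}
Let $|S|=s$, $t\in[0,1]^S$, $a\in[0,1-ks/n]^S$ and $0<\delta\le1$. The homothety with centre $(\frac12,\dots,\frac12)$ and ratio $1-C_1\delta s/n$ maps $\bar Z(t)$ into $\bar Z((1-\delta)t+\delta a)$.
\end{lemma}

\begin{proof}
Let the weights $x$ realise the normalised degrees $(t,y')$, and let $\lambda=C_1\delta s/n$. Each $v\in S$ lies in at least $(1-ks/n)D$ sets which meet $S$ only in $v$. So there are weights $x^*$ on the sets meeting $S$ which realise $a$ on $S$. Use $(1-\delta)x+\delta x^*$ on the sets meeting $S$, and $(1-\lambda)x+\lambda x^\circ$ on the others, with $x^\circ$ to be chosen.

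A vertex $u\notin S$ lies in at most $ksD/n$ sets meeting $S$. Its new normalised degree is therefore $(1-\lambda)y'_u+\lambda y^\circ_u$, where $y^\circ_u$ is its normalised degree under $x^\circ$, plus a term of modulus at most $\delta ks/n=\lambda/(16k)$ which does not depend on $x^\circ$. By~\eqref{eq:cube} on the vertex set $V\setminus S$, we can choose $x^\circ$ to make this equal to $(1-\lambda)y'_u+\lambda/2$ for every $u$.
\end{proof}

\begin{lemma}\label{l:lower}
With probability $1-o(1)$, every interval $J\subseteq[0,1]$ satisfies $\nu(J)\ge c|J|-O(s/n)$.
\end{lemma}

\begin{proof}
Let $|J|=C_2s/n$ for a large constant $C_2$, and let $J'$ be the middle third of $J$. Let $\mathcal A\subseteq\bar Z$ be the set of points with at most $s$ coordinates in $J$. For $|S|=s$, project $\mathcal A$ to $\R^{V\setminus S}$, apply the homothety of Lemma~\ref{l:resample} with $\delta=1$, and take the product with $(J')^S$. The result is a subset of $\bar Z$ with volume at least $|J'|^se^{-2C_1s}\vol\mathcal A$. Its points have at most $2s$ coordinates in $J'$, including those indexed by $S$. Summing over $S$ gives
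\[
\binom ns|J'|^se^{-2C_1s}\vol\mathcal A\le\binom{2s}s\vol\bar Z.
\]
Hence $\pr(\mathcal A)\le(12e^{2C_1}/C_2)^s\le e^{-s}$. Now take a union bound over consecutive intervals of this length.
\end{proof}

Next we identify the limit of $\nu$. A \emph{kernel} is a symmetric measurable function $W:(0,1)^k\to[0,1]$. Let $\cF$ be the set of functions $f(u)=\int W(u,u_2,\dots,u_k)\,du_2\cdots du_k$ arising from kernels. This set is convex and weak-$*$ compact. So $f\in\cF$ if and only if
\begin{equation}\label{eq:feasible}
\int\alpha\,(f-\tfrac12)\le\frac1{2k}\int|\alpha(u_1)+\dots+\alpha(u_k)|\,du_1\cdots du_k\qquad\text{for all }\alpha\in L^1(0,1).
\end{equation}
Equality holds exactly when $W=1$ almost everywhere that the sum is positive, and $W=0$ almost everywhere that it is negative. By conditional Jensen and approximation, it suffices in~\eqref{eq:feasible} to test continuous functions of $f$. Thus membership of $\cF$ depends only on the law of $f$. We call these laws \emph{feasible}. They form a closed set.

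\begin{lemma}\label{l:limit}
There is a unique feasible law $\nu_*$ which minimises $\Ent$. Its density $r$ is continuous, positive and log-concave on $[0,1]$, and $r(t)=r(1-t)$. For every fixed $\delta>0$, with probability $1-e^{-\Omega(n)}$ all intervals $J$ satisfy $|\nu(J)-\nu_*(J)|\le\delta$.
\end{lemma}

\begin{proof}
Weights $x(K)$ define a step kernel, so $\nu$ is always within distance $O(1/n)$ of a feasible law. By Lemma~\ref{l:sanov} and~\eqref{eq:cube}, the minimum $I_*$ of $\Ent$ over feasible laws is finite.

Conversely, average a kernel for the quantile function of a minimiser over blocks of side $1/n$. This gives points of $\bar Z$ whose empirical distributions tend to that minimiser. Contract such a point towards the centre by a factor $1-\delta$, and partition $[0,1]$ into equal intervals of length at most $\delta/(8k)$. By~\eqref{eq:cube} and symmetry, $\bar Z$ contains every point having the same number of coordinates in each interval as the contracted point. Stirling's formula and Jensen's inequality show that these points have volume at least $(1-\delta)^ne^{-nI_*-o(n)}$. Hence $\vol\bar Z\ge e^{-nI_*-o(n)}$. By Lemma~\ref{l:sanov} and compactness, $\nu$ lies in any given neighbourhood of the set of minimisers with probability $1-e^{-\Omega(n)}$.

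Lemma~\ref{l:lower} now shows that some minimiser $\nu_*$ has density $r\ge c$. Its quantile function $Q$ is Lipschitz, with $\int Q'=1$. In terms of quantile functions, $\Ent$ equals $-\int\log Q'$. If $\widetilde Q$ belongs to another minimiser, then convexity of $\cF$ forces $\widetilde Q'=Q'$ almost everywhere. Since $0\le\widetilde Q\le1$, this gives $\widetilde Q=Q$. Symmetry follows from uniqueness on replacing $W$ by $1-W$.

Finally, the law of $y_1$ is log-concave~\cite{pre73}. It equals $\ex\nu$, so it tends to $\nu_*$. Thus $r$ is log-concave, and since $r\ge c$ it has a positive continuous extension to $[0,1]$.
\end{proof}

\begin{proposition}\label{p:typical}
There are $c>0$ and $\eta=\eta(n)\to0$ such that a uniformly random point $\dv$ of $Z$, or of $Z\cap L$, has the following properties with probability $1-o(1)$.
\begin{itemize}
\item[\rm(T1)] $\dv\in Z_{1/(n\log n)}$.
\item[\rm(T2)] Every interval $J\subseteq[0,1]$ satisfies $c|J|-\zeta\le\nu(J)\le\int_J(r+\eta)+\zeta$.
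\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:round} and~\eqref{eq:cube}, it suffices to treat a random point of $Z$, with $2/(n\log n)$ in (T1) and $\zeta/2$ in (T2). Property (T1) follows from $\vol Z_\delta=(1-\delta)^n\vol Z$, and the lower bound in (T2) is Lemma~\ref{l:lower}.

Fix $\eta>0$. Let $|J|=s/(\eta n)$, $r_J=\min_Jr$ and $|S|=s$. For a small fixed $\delta$, the interval $I=(1-\delta)J+\delta[\frac14,\frac34]$ has length $\delta/2+o(1)$ and lies within $\delta$ of $J$. Apply Lemma~\ref{l:resample} and average over $a\in[\frac14,\frac34]^S$. The density of $(y_v)_{v\in S}$ at any point of $J^S$ is then at most
\[
e^{2C_1\delta s}(2/\delta)^s\,\pr(y_v\in I\text{ for all }v\in S)\le e^{2C_1\delta s}(2/\delta)^s\,\ex\big[\nu(I)^s\big]\le(r_J+\eta)^s.
\]
The last step holds for small $\delta$, because $\ex[\nu(I)^s]\le(\nu_*(I)+\delta^2)^s+e^{-\Omega(n)}$ by Lemma~\ref{l:limit}.

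So the $s$th factorial moment of $n\nu(J)$ is at most $(n|J|(r_J+\eta))^s$. By Markov's inequality, with probability at least $1-(1+\eta)^{-s}$ we have
\[
n\nu(J)\le s+(1+\eta)n|J|(r_J+\eta)=n|J|(r_J+O(\eta)).
\]
Take a union bound over $O(n)$ intervals, and let $\eta$ tend to zero slowly.
\end{proof}

We call a point of $Z$ \emph{typical} if it satisfies (T1) and (T2), and we let $\W$ be the set of typical points of $Z\cap L$. By (T2), $\nu\to\nu_*$ along any sequence of typical points.

The exponential bound of Lemma~\ref{l:limit} also holds for $Z\cap L$, by the comparison with dilates preceding Lemma~\ref{l:round}. In the earlier results on $k$-graphs cited in the introduction, the degrees are either all $o(D)$ or all within a constant factor of each other. This is why they cover only an exponentially small proportion of sequences.

We finish the section with the properties of $r$ that we need. Let $r_0=r(0)$ and $\gamma=-(\log r)'$. The function $\gamma$ is nondecreasing and integrable. Let $Y$ have density $r$, and put $X=\gamma(Y)$, a symmetric random variable. Let $S_j^*$ be a sum of $j$ independent copies of $X$, and let $F_*$ be the distribution function of $S_q^*$.

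\begin{lemma}\label{l:shape}
The following hold.
\begin{itemize}
\item[\rm(a)] $\ex\big[X(Y-\frac12)\big]=\frac1{2k}\ex|S_k^*|=1-r_0$.
\item[\rm(b)] $F_*$ is continuous and strictly increasing, $\gamma=F_*^{-1}$, and $X$ has law $r(F_*(x))\,dF_*(x)$.
\item[\rm(c)] $r_0<1/q$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\widetilde Q\in\cF$ be nondecreasing and Lipschitz. Differentiating $\Ent$ along the segment from $Q$ to $\widetilde Q$ gives $\int\widetilde Q'/Q'\le1$. Now $1/Q'=r\circ Q$ has derivative $-\gamma\circ Q$, so integration by parts yields
\begin{equation}\label{eq:variation}
r_0\big(\widetilde Q(1)-\widetilde Q(0)\big)+\int(\widetilde Q-\tfrac12)\,\gamma\circ Q\le1,
\end{equation}
with equality for $\widetilde Q=Q$.

Every nondecreasing $f\in\cF$ is an $L^1$ limit of such functions with $\widetilde Q(1)-\widetilde Q(0)\to1$. To see this, take $t$ small. Set the kernel to $0$ when some argument is below $t$, and otherwise to $1$ when some argument exceeds $1-t$. Rearrange the resulting function increasingly, and average it over windows of length $t$, reflecting at the endpoints. The last operation preserves $\cF$, since it can be applied to each argument of a kernel.

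Hence $\int(f-\frac12)\,\gamma\circ Q\le1-r_0$ for nondecreasing $f\in\cF$, and by rearrangement for all $f\in\cF$. Equality holds for $Q$. By~\eqref{eq:feasible} the maximum is $\ex|S_k^*|/(2k)$, which proves (a).

(b) Let $W$ be a kernel for $Q$. By the equality case of~\eqref{eq:feasible}, $W$ is $1$ where $\sum_i\gamma(Q(u_i))>0$ and $0$ where this sum is negative. Thus $F_*(X-)\le Y\le F_*(X)$ almost surely.

Replace $W$ by $1-W$ where the sum vanishes. This shows that the law of $F_*(X-)+F_*(X)-Y$ is feasible. That law is obtained from $\nu_*$ by reflecting each nonempty interval $(F_*(x-),F_*(x))$, so it is also a minimiser. By uniqueness, $r$ is symmetric on each such interval. But $\gamma=x$ there, so $r(t)$ is proportional to $e^{-xt}$, and hence $x=0$. As $Y$ has no atoms, the only possible atom of $X$ is $0$.

Suppose that $\pr(X=0)=a>0$. Almost surely, a sum of copies of $X$ vanishes only if every term does. So $(F_*(0-),F_*(0))$ has length $a^q$, and given $X=0$ the variable $Y$ is uniform on this interval. Restricting $W$ to $\{\gamma\circ Q=0\}^k$ shows that the uniform law on $[0,1]$ is feasible. However, take $f(u)=u$ and $\alpha=\one_{(1-t,1)}-\one_{(0,t)}$ in~\eqref{eq:feasible}. We get $t-t^2\le t-qt^2+O(t^3)$, which is false for small $t$ since $q\ge2$.

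Therefore $X$ has no atoms, $F_*$ is continuous and $Y=F_*(X)$. This gives the stated law of $X$. In particular, $X$ and $S_q^*$ have the same support $B$. The set $B$ is symmetric and closed under $q$-fold sums, so $B+(B-B)\subseteq B$. Since $B$ is closed and $B-B$ contains arbitrarily small nonzero numbers, $B=\R$. This proves (b).

(c) If $t$ is uniform on $(0,1)$, then $\gamma(t)$ has the law of $S_q^*$. Hence
\[
\int_0^1(t-\tfrac12)\gamma(t)\,dt=\ex\big[S_q^*(F_*(S_q^*)-\tfrac12)\big]=\tfrac14\ex|S_{2q}^*|\ge\tfrac14\ex|S_k^*|=\tfrac k2(1-r_0).
\]
By Jensen's inequality and integration by parts,
\[
0\ge\int_0^1\log r\ge\log r_0+\tfrac k2(1-r_0).
\]
The concave function $\log t+\frac k2(1-t)$ vanishes at $t=1$, and at $t=1/q$ it equals $\sinh(\log q)-\log q>0$. It is therefore positive on $[1/q,1)$. Since $r$ is not constant, its minimum $r_0$ is less than $1$, and (c) follows.
\end{proof}

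\section{The saddle point}\label{s:saddle}

In this section and the next, $\dv$ is a typical point. Let $B,B_1,B_2,\dots$ have law $\mu$ and let $\xi$ have density $w$, all independent. Put $S_j=\xi+B_1+\dots+B_j$, and let $F$ and $G$ be the distribution function and the density of $-S_q$. Then $F(x)=\ex\,p(x+B_1+\dots+B_q)$, so~\eqref{eq:saddle} gives $y_v=F(\beta_v)+O(1/n)$. With $\rho=r\circ F$, property (T2) implies
\begin{equation}\label{eq:local}
c\int_IG-2\zeta\le\mu(I)\le\int_I(\rho+\eta)G+2\zeta\qquad\text{for every interval }I\subseteq\R.
\end{equation}

\begin{lemma}\label{l:scale}
There is $T=T(\dv)\to\infty$ such that $\beta_v/T-\gamma(y_v)\to0$, uniformly for $y_v$ in any compact subset of $(0,1)$. In particular, $B/T$ converges in distribution to $X$.
\end{lemma}

\begin{proof}
Let $f=F^{-1}\circ F_*$, an increasing function on $\R$. It suffices to find $T\to\infty$ with $f(x)/T\to x$ for each $x$.

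We claim that $\sum_{i\le k}f(x_i)\to\infty$ for any fixed $x_1,\dots,x_k$ with positive sum. Let $\alpha_v$ be $\gamma(y_v)$ truncated to $[-M,M]$. By the first expression in~\eqref{eq:slack} and Lemma~\ref{l:shape}(a), $\slack(\alpha)/N$ tends to $0$ as $n\to\infty$ and then $M\to\infty$. Suppose that $\sum_if(x_i)$ is bounded above along a subsequence, and let $h=\sum_ix_i/(4k)$. Consider the sets $K=\{v_1,\dots,v_k\}$ with $\gamma(y_{v_i})\in[x_i-2h,x_i-h]$ for all $i$. They form a positive proportion of all $k$-sets. They have $\alpha_K\ge2kh$ for large $M$, and $\beta_K$ is bounded above. This contradicts the second expression in~\eqref{eq:slack}. Similarly, $\sum_if(x_i)\to-\infty$ if $\sum_ix_i<0$.

If $x-x'>z-z'$, we can choose $x_3,\dots,x_k$ with sum $t$ such that $x+z'+t>0>x'+z+t$. Therefore
\[
\big(f(x)-f(x')\big)-\big(f(z)-f(z')\big)\to\infty.
\]
In particular $T=f(1)-f(0)\to\infty$, and $f$ eventually increases more over the longer of two fixed intervals. Dividing intervals into equal parts, we deduce that $(f(x)-f(0))/T\to x$. Finally, $f(-x)<0<f(x)$ eventually for each $x>0$, so $f(0)/T\to0$.
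\end{proof}

Convergence on the scale $T$ does not exclude long gaps between the $\beta_v$. The next lemma does. Part (b) also holds with the value of $\delta$ given by (T1), so that $T\lesssim\sqrt{n\log n}$.

\begin{lemma}\label{l:smooth}
The variables $S_q^*$ and $X$ have bounded, continuous, positive densities $G_*$ and $g_*$, and the following hold.
\begin{itemize}
\item[\rm(a)] $TG(Tx)\to G_*(x)$ uniformly in $x$.
\item[\rm(b)] $T\lesssim\delta^{-1/2}$ whenever $\dv\in Z_\delta$.
\item[\rm(c)] $H(\dv)\sim c_kN/T$, where $c_k=\frac{\pi^2}3g_*^{*k}(0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $1/m=\max G$. By Lemma~\ref{l:scale}, $m\lesssim T$ and $\|\beta\|_1\gtrsim nT$. Since $|x|e^{-|x|}\lesssim(w*w)(x)$,
\[
\slack(\beta)\le\sum_K|\beta_K|e^{-|\beta_K|}\lesssim N\,\ex\,(w*w)(B_1+\dots+B_k)\le N/m.
\]
Comparing this with~\eqref{eq:depth} gives
\begin{equation}\label{eq:mT}
mT\lesssim1/\delta\qquad\text{if }\dv\in Z_\delta.
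\end{equation}
In particular $m\lesssim\sqrt{n\log n}$. By~\eqref{eq:local}, every unit interval has $\mu$-mass $O(1/m)$, and so $w*\mu\lesssim1/m$.

The function $g=\rho G$ is a probability density. Cut $\R$ into $\lceil n^{0.9}\rceil$ intervals $I$ of equal $G$-mass. Since $\mu$ and $g$ both have mass one, the upper bound in~\eqref{eq:local} gives $\sum_I|\mu(I)-\int_Ig|=o(1)$. Hence $\mu-g=\sigma_1+\sigma_2$, where $\sigma_1$ has total variation $o(1)$ and the distribution function of $\sigma_2$ is uniformly $O(n^{-0.9})$. It follows that $w*\sigma_2$, $w*\sigma_1*\mu$ and $w*\sigma_1*g$ are uniformly $o(1/m)$. Define
\[
(\cL f)(x)=(w*g^{*(q-1)}*f)(-x).
\]
Replacing the $q\ge2$ factors $\mu$ in $G(x)=(w*\mu^{*q})(-x)$ one at a time, we obtain
\begin{equation}\label{eq:closed}
G=\cL g+o(1/m)\qquad\text{uniformly}.
\end{equation}
We use the norm $\|f\|=(m\int f^2)^{1/2}$, in which $\cL$ has norm at most one, $\|g\|=O(1)$ and $\|G-\cL g\|=o(1)$. Write $g_h(x)=g(x-h)$.

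\begin{claim}\label{c:shift}
If $h=o(m)$, then $\|g_h-g\|\to0$.
\end{claim}

\begin{proof}
Suppose that $\|g_{h_0}-g\|$ is bounded away from zero along a subsequence, where $0<h_0=o(m)$. Choose a positive $\omega=o(1)$ which bounds $\|G-\cL g\|$ and all the differences $|\rho(x+h)-\rho(x)|$ with $|h|\le h_0$. By the pigeonhole principle there is $\eps=o(1)$ with $\eps\ge\omega^{1/3}$ such that $\{\eps^4<mg\le\eps\}$ has $g$-mass $o(1)$. By continuity there is $h\in(0,h_0)$ with $\|g_h-g\|=\eps$. With errors measured in our norm,
\begin{equation}\label{eq:eigen}
\cL g=g/\rho+O(\omega),\qquad\cL g_{\pm h}=g_{\mp h}/\rho+O(\omega).
\end{equation}

Put $f_\pm=g_{\pm h}-g$ and $\Delta=f_++f_-$. We first show that $\|\Delta\|=o(\eps)$. Split $f_+$ into three parts according to the value of $m\max(g,g_h)$.
\begin{itemize}
\item The value exceeds $\eps$ on a set of measure at most $2m/\eps$. This part has $L^1$ norm at most $\sqrt{2\eps}$, by Cauchy--Schwarz.
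\item The part where the value lies in $(\eps^4,\eps]$ has $L^1$ norm $o(1)$.
\item The remaining part has norm $\|\cdot\|$ at most $2\eps^2$.
\end{itemize}
Since $\|f_-\|=\eps$ and $\int|f_-|\le2$, Young's inequality gives $\|f_+*f_-\|=o(\eps)$. But $g*\Delta=-f_+*f_-$, so $\|\cL\Delta\|=o(\eps)$. By~\eqref{eq:eigen}, $\|\Delta\|=o(\eps)$.

Now let $f=g_h-g_{-h}=2f_+-\Delta$. Then $\|f\|\sim2\eps$ and $\cL f=-f/\rho+O(\omega)$. As $|f|\le2g+\Delta$, there is a function $u$ with $|u|\le2$ and $\|f-ug\|=o(\eps)$. Expanding the square and using $\omega=o(\eps^2)$, we get
\begin{align*}
0&\le\frac mk\int_{\R^k}\Big(\sum_iu(x_i)\Big)^2w\Big(\sum_ix_i\Big)\prod_ig(x_i)\,dx\\
&=m\int u^2g\,\cL g+qm\int ug\,\cL(ug)=(1-q)\,m\int\frac{f^2}\rho+o(\eps^2).
\end{align*}
This is impossible, since $q\ge2$ and $\rho$ is bounded.
\end{proof}

By Claim~\ref{c:shift}, Cauchy--Schwarz and~\eqref{eq:closed}, we have $G(x+h)-G(x)=o(1/m)$ uniformly in $x$ whenever $h=o(m)$. So $G\ge1/(2m)$ on some interval of length $\Theta(m)$. Since $-S_q/T$ converges to the atomless law of $S_q^*$, this forces $m\gtrsim T$.

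The functions $TG(Tx)$ are therefore bounded and asymptotically uniformly equicontinuous. Their integrals over intervals converge uniformly, so they converge uniformly to a continuous density $G_*$ of $S_q^*$. This proves (a), and (b) follows from~\eqref{eq:mT}. By Lemma~\ref{l:shape}(b), $X$ has the continuous density $g_*=(r\circ F_*)G_*$, which is positive on an open dense set. Hence $G_*=g_*^{*q}$ is positive everywhere, and so is $g_*$.

For (c), let $\mathsf h(x)$ be the entropy of a Bernoulli variable with mean $p(x)$. Substituting $t=p(x)$ gives $\int\mathsf h=\pi^2/3$. We have $H/N=(\mathsf h*\mu^{*k})(0)+O(1/n)$. The proof of~\eqref{eq:closed} applies with $\mathsf h$ in place of $w$, so $H/N=(\mathsf h*g^{*k})(0)+o(1/T)$. Since $Tg(Tx)\to g_*(x)$ uniformly and in $L^1$, (c) follows.
\end{proof}

Combining Lemma~\ref{l:smooth} with~\eqref{eq:local}, we find that unit intervals $I$ satisfy
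\begin{equation}\label{eq:unit}
\mu(I)\lesssim1/T\ \text{ always},\qquad\mu(I)\gtrsim1/T\ \text{ if }I\subseteq[-MT,MT]\text{ with $M$ fixed}.
\end{equation}
The first bound implies
\begin{equation}\label{eq:entries}
A_{vv}\lesssim D/T,\qquad\sigma=\max_{u\ne v}A_{uv}\lesssim n^{k-2}/T.
\end{equation}

\section{Extreme vertices}\label{s:extreme}

Fix a sufficiently small $\eps>0$. From now on implicit constants may depend on $\eps$, but $c$ and $C$ do not. Put
\[
\psi(x)=\pr(|B|\ge x),\qquad x_0=\max\{x:\psi(x)\ge n^{-1+\eps^2}\},\qquad\ell=\eps T\log n.
\]
A vertex $v$ is \emph{extreme} if $|\beta_v|>x_0$. There are fewer than $n^{\eps^2}$ extreme vertices. We also put $a(x)=\mu([x-T,x+T])+4\zeta$.

\begin{lemma}\label{l:harnack}
For each $M$ there is $C_M$ such that $a(x')\le C_Ma(x)$ whenever $\big||x'|-|x|\big|\le MT$. Moreover, for all $x$ and all $S\in\{B,S_0,\dots,S_q\}$,
\[
\pr\big(\big||S|-|x|\big|\le MT\big)\le C_Ma(x).
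\]
\end{lemma}

\begin{proof}
By~\eqref{eq:local}, $\pr(|S_q+x|\le T)\lesssim a(x)$. Let $j<q$. Given $S_j$ with $|S_j+x|\le MT$, the event $|S_q+x|\le T$ has probability bounded below, because $B/T$ tends to a law of full support. Thus $\pr(|S_j+x|\le MT)\lesssim a(x)$. Taking $j=1$ and increasing $M$ gives the same bound for $B$. Hence $a(x')\lesssim a(x)$ when $|x+x'|\le MT$. Applying this twice covers the case $|x-x'|\le MT$. The remaining assertions follow by covering with intervals of length $2T$.
\end{proof}

Iterating the first assertion from $x=0$ gives
\begin{equation}\label{eq:alower}
a(x)\ge e^{-C(1+|x|/T)},
\end{equation}
and consequently $x_0\ge cT\log n$.

\begin{lemma}\label{l:tails}
There is $\lambda>0$, depending only on $k$, such that $x_0\le CT\log n$ and the following hold for $t\ge0$.
\begin{itemize}
\item[\rm(a)] $\pr\big(|S_j|\ge t,\ \max_{i\le j}|B_i|\le x_0\big)\lesssim e^{-\lambda t/T}$ for $1\le j\le q$.
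\item[\rm(b)] $\mu([x-T,x+T])\ge n^{-o(1)}\psi(|x|)$ uniformly for $|x|\le x_0$.
\item[\rm(c)] $\pr\big(|S_q|\ge x_0+t,\ \max_{i\le q}|B_i|\le x_0\big)\le n^{-1+\eps^2+o(1)}e^{-\lambda t/T}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:shape}(c) we can fix $r_1>r_0$ and $\kappa\in(0,1)$ with $qr_1(1+\kappa)^q<1$. By~\eqref{eq:local} and Lemma~\ref{l:scale}, and since $\zeta=o(\psi(x_0))$, there is $M_0=M_0(k)$ such that
\begin{equation}\label{eq:tail}
\psi(x)\le r_1\pr(|S_q|\ge x)\qquad(M_0T\le x\le x_0).
\end{equation}
For $0\le\lambda\le1$ let $f(t)=\exp(\lambda\min(|t|,x_0)/T)$. Then $f(t+t')\le f(t)f(t')$, and $\ex e^{\lambda|\xi|/T}=1+o(1)$. Integrating~\eqref{eq:tail} against $f'$ gives
\[
\ex f(B)-1\le e^{\lambda M_0}-1+r_1\big((1+o(1))(\ex f(B))^q-1\big).
\]
As $r_1((1+\kappa)^q-1)<\kappa$, this rules out $\ex f(B)=1+\kappa$ for all $\lambda$ up to some positive constant. Fix $\lambda$ to be that constant. By continuity in $\lambda$, we have $\ex f(B)\le1+\kappa$. Markov's inequality now gives (a) and $x_0\le CT\log n$.

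For $0\le x\le x_0$, let $f_x(t)=\one_{\{|t|\ge x\}}f(t)/f(x)$, and put
\[
\Psi(x)=\ex f_x(B),\qquad\Phi(x)=\ex\Big[e^{\lambda(|S_q|-x)/T};\ |S_q|\ge x,\ \max_{i\le q}|B_i|\le x\Big].
\]
Let $x\ge M_0T$. By~\eqref{eq:tail}, $\Psi(x)\le r_1\ex f_x(S_q)$. The events $|B_i|>x$ contribute at most $q(1+\kappa)^q\Psi(x)$ to this expectation, and the rest contributes at most $\Phi(x)$. Therefore
\begin{equation}\label{eq:PsiPhi}
\Psi(x)\le C\Phi(x)\qquad(M_0T\le x\le x_0).
\end{equation}

To bound $\Phi(x)$, consider the first $j$ with $|S_j|\ge x$. The later summands contribute a bounded factor. The case $j=0$ contributes $O(\pr(x\le|\xi|\le x+1))=O(a(x))$. For $j\ge1$, condition on $z=|S_{j-1}|<x$. Then $x-z\le|B_j|\le x$ and $e^{\lambda(|S_j|-x)/T}\le f_{x-z}(B_j)$. When $z\le MT$ we apply Lemma~\ref{l:harnack} to $B_j$. Thus, for every fixed $M$,
\begin{equation}\label{eq:Phi}
\Phi(x)\le C'_Ma(x)+C\sum_{j=0}^{q-1}\ex\big[\Psi(x-|S_j|);\ MT<|S_j|<x\big].
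\end{equation}
Also $\ex\,a(\pm x-S_j)=\pr(|S_{j+1}\mp x|\le T)+4\zeta$. So Lemma~\ref{l:harnack} gives
\[
\ex\,a(x-|S_j|)\le C\,\ex\big[a(x-S_j)+a(-x-S_j)\big]\le Ca(x)\qquad(j<q).
\]

Fix $\delta>0$, and let $\Xi$ be the supremum of $\Psi(x)e^{-\delta x/T}/a(x)$ over $[0,x_0]$, which is finite. Then~\eqref{eq:Phi} yields
\[
\Phi(x)\le\big(C'_M+Ce^{-\delta M}\Xi\big)e^{\delta x/T}a(x).
\]
For $x\le M_0T$ we have $\Psi(x)\le2\le Ca(x)$. Together with~\eqref{eq:PsiPhi}, this shows that $\Xi\le C''_M+Ce^{-\delta M}\Xi$. Taking $M$ large gives $\Xi=O_\delta(1)$.

Since $\delta$ is arbitrary and $x_0\le CT\log n$, both $\Psi(x)$ and $\Phi(x)$ are at most $n^{o(1)}a(x)$ on $[0,x_0]$. Part (b) follows, because $\psi\le\Psi$, $a(x)\lesssim a(-x)$ and $\psi(x_0)\ge n^{-1+\eps^2}$. Part (c) follows from Markov's inequality and $a(x_0)\lesssim a(x_0+2T)\lesssim n^{-1+\eps^2}$.
\end{proof}

Let $\Gamma$ be the graph on $V$ in which distinct $u$ and $v$ are adjacent when $|\beta_u+\beta_v|\le\ell$.

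\begin{lemma}\label{l:connect}
Every extreme vertex is joined in $\Gamma$ by a path to a vertex which is not extreme.
\end{lemma}

\begin{proof}
Let $O$ be the set of extreme vertices with no such path, and split it into $O_+$ and $O_-$ according to the sign of $\beta_v$. We first show that
\begin{equation}\label{eq:sep}
\beta_u+\beta_v>\ell\qquad(v\in O_+,\ u\notin O).
\end{equation}
If this fails, then $\beta_u<-\beta_v-\ell$, since $u$ and $v$ are not adjacent. Follow a path from $u$ to a non-extreme vertex, and consider the vertices at even distance from $u$ along it. Their parameters change in steps of at most $2\ell$, and the last is at least $-x_0-\ell$. So one of them is within $\ell$ of $-\beta_v$, contradicting $v\in O$.

By Lemma~\ref{l:tails}(b), some $u$ has $\beta_u\in[-x_0,-x_0+2T]$. Hence~\eqref{eq:sep} gives $\beta_v\ge x_0+\ell/2$ for $v\in O_+$.

Let $\alpha=\one_{O_+}-\one_{O_-}$. We bound the contribution to $\slack(\alpha)$ of the sets with $\alpha_K>0$, using $1-p_K=\pr(\beta_K+\xi\le0)$.
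\begin{itemize}
\item Sets with exactly one extreme vertex contribute at most $n^{k-2+2\eps^2-\lambda\eps/2+o(1)}$, by Lemma~\ref{l:tails}(c).
\item If there are exactly two extreme vertices, one is in $O_+$ and the other is not in $O_-$. Their parameters sum to more than $\ell$, by~\eqref{eq:sep} and $x_0>\ell$. By Lemma~\ref{l:tails}(a), these sets contribute $O(n^{k-2+2\eps^2-\lambda\eps})$.
\item There are $O(n^{k-3+3\eps^2})$ sets with at least three extreme vertices.
\end{itemize}
The sets with $\alpha_K<0$ are treated symmetrically. For small $\eps$ we conclude that $\slack(\alpha)=o(n^{k-2}/\log n)$. By (T1) and~\eqref{eq:depth}, $O$ is empty.
\end{proof}

\section{Counting hypergraphs}\label{s:count}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:typical}, $|\W|\sim|Z\cap L|$. Let $\dv\in\W$. We will show that
\begin{equation}\label{eq:goal}
\tau\lesssim Tn^{2-k+C\eps}.
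\end{equation}
Then~\eqref{eq:entries} and $T\lesssim\sqrt{n\log n}$ give $\Lambda\lesssim n^{5/2-k+C\eps}$. Since $\eps$ can be arbitrarily small, Lemma~\ref{l:llt} proves~\eqref{eq:main}. It follows that the points of $\W$ are $k$-graphical, which gives the last assertion of the theorem.

Let $U_j=\{v:|\beta_v|\le j\ell\}$ and $U=U_2$, and take $o\in U$. In the expression $G(x)=\ex\,w(x+B_1+\dots+B_q)$, restrict $B_1$ to lie within $T$ of $-x$, and $B_2,\dots,B_{q-1}$ to lie in $[-T,T]$. Applying~\eqref{eq:unit} to $B_q$ gives $G(x)\gtrsim\mu([-x-T,-x+T])/T$. By~\eqref{eq:alower} and~\eqref{eq:local},
\begin{equation}\label{eq:solid}
\text{every unit interval in $[-2\ell,2\ell]$ contains at least $n^{1-C\eps}/T$ of the $\beta_v$.}
\end{equation}
Suppose that $u\ne v$ and $|\beta_u+\beta_v|\le3\ell/2$. Choose $k-3$ further vertices with parameters in $[-T,T]$, and a last one from the appropriate unit interval. This shows that
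\begin{equation}\label{eq:pair}
\sum_{\{u,v\}\subseteq K\subseteq\{u,v\}\cup U}w_K\ge n^{k-2-C\eps}/T.
\end{equation}

\begin{claim}\label{c:core}
$b(U)\le Tn^{-q+C\eps}$.
\end{claim}

\begin{proof}
By~\eqref{eq:solid} and~\eqref{eq:pair}, the sets $K\subseteq U$ containing a given $v\in U$ have total weight at least $\kappa=n^{q-C\eps}/T$. By~\eqref{eq:entries}, this remains true if we omit the sets containing another given vertex. Let $\En_v$ be the part of $\En_U$ coming from sets which contain $v$, so that $\sum_v\En_v=k\En_U$.

Divide $[-2\ell,2\ell]$ into $O(\ell)$ cells with lengths between $1$ and $2$. Suppose that $\beta_u$ and $\beta_v$ lie in the same or adjacent cells. Replacing $v$ by $u$ in a set $K$ changes $w_K$ by a bounded factor and changes $\theta_K$ by $\theta_u-\theta_v$. Therefore
\[
\kappa\,|e^{i\theta_u}-e^{i\theta_v}|^2\lesssim\En_u+\En_v.
\]
In each cell choose a representative minimising $\En_v$. By~\eqref{eq:solid}, the sum of $\En_v$ over the representatives is at most $Tn^{-1+C\eps}\En_U$. Join any $u,v\in U$ through the representatives and apply Cauchy--Schwarz. Since $\ell T\lesssim n\log^2n$, we get
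\[
\kappa\,|e^{i\theta_u}-e^{i\theta_v}|^2\lesssim(1+\ell Tn^{-1+C\eps})\En_U\le n^{C\eps}\En_U.
\]
Also, some $K\subseteq U$ has $|1-e^{i\theta_K}|^2\le2\En_U/\kappa$, and this controls $\theta\cdot z_o$. So for some $\kappa'=n^{q-C\eps}/T\ge n^{1.4}$,
\begin{equation}\label{eq:rigid}
|1-e^{i\theta\cdot z_v}|^2\le\En_U(\theta)/\kappa'\qquad\text{for all $\theta$ and all }v\in U.
\end{equation}

We have $\En_U\le1$ on a set of measure $e^{-O(n\log n)}$. Hence the event $\En_U>n^{1.1}$ has probability at most $e^{-n}$ under $\langle\cdot\rangle_U$. Outside this event, \eqref{eq:rigid} puts $\theta$ within $o(1)$, in every coordinate, of a multiple of $\frac{2\pi}k(1,\dots,1)$. By periodicity we may therefore condition on $\|\theta\|_\infty\le1/k$, at the cost of an error $O(e^{-n})$.

On this cube the Hessian of $\En_U$ is at least $A_U/2$, where $A_U=\sum_{K\subseteq U}w_K\ve_K\ve_K^{\mathsf T}$. Letting $\theta\to0$ in~\eqref{eq:rigid} shows that $A_U$ is positive definite on $\R^U$ and that $z_v^{\mathsf T}A_U^{-1}z_v\le1/(2\kappa')$. Lemma~\ref{l:bl} now gives $|z_v|_U^2\lesssim1/\kappa'$.
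\end{proof}

Let $J=\lfloor x_0/\ell\rfloor$. Then $J=O(1)$, and $J\ge2$ since $\eps$ is small. Let $2\le j\le J$ and $v\in U_{j+1}\setminus U_j$. By Lemma~\ref{l:tails}(b), at least $n^{1-o(1)}\psi(j\ell)$ vertices $u$ have $|\beta_u|\in[j\ell-2T,j\ell]$ with $\beta_u$ of opposite sign to $\beta_v$. Applying~\eqref{eq:pair} to each of them, we see that the sets $K$ with $v\in K\subseteq U_j\cup\{v\}$ have total weight at least $n^{q-C\eps}\psi(j\ell)/T$. Lemma~\ref{l:attach} with $S=\{v\}$, Claim~\ref{c:core} and induction on $j$ give
\[
b(U_{j+1})\lesssim Tn^{-q+C\eps}/\psi(j\ell).
\]
Since $|U_{j+1}\setminus U_j|\le n\psi(j\ell)$, it follows that
\[
n|z_o|_V^2+\sum_{v\in U_{J+1}}|z_v|_V^2\lesssim Tn^{2-k+C\eps}.
\]

The vertices outside $U_{J+1}$ are extreme. By Lemma~\ref{l:connect}, each is joined to $U_{J+1}$ by a path in $\Gamma$ of length at most $n^{\eps^2}$, and a shortest such path avoids $U$. For an edge $uv$ of this path, \eqref{eq:pair} and Lemma~\ref{l:attach} with $S=\{u,v\}$ give $|z_u+z_v|_V^2\lesssim Tn^{2-k+C\eps}$. By the triangle inequality, the vertices outside $U_{J+1}$ contribute $O(n^{3\eps^2}Tn^{2-k+C\eps})$ to~\eqref{eq:tau}. This proves~\eqref{eq:goal}.
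\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rayleigh}]
Put $R(\dv)=H(\dv)^2/(2c_kDN)$. We first show that $R$ is asymptotically exponential with mean one when $\dv$ is uniform on $Z$. For typical $\dv$, Lemma~\ref{l:smooth}(c) gives $R=\Theta(n/T^2)$.

Fix a smooth function $\chi$ with compact support in $(0,1)$ such that $\ex[X\chi(Y)]=1$. Integration by parts gives $\ex\chi'(Y)=1$. For $|t|\le2$ define $\dv^t$ by
\[
d^t_v=d_v+\frac{tD}n\chi(y_v).
\]
The map $\dv\mapsto\dv^t$ is injective. Its Jacobian is bounded above and below by positive constants, and equals $e^{t+o(1)}$ at typical points.

\begin{claim}\label{c:flow}
If $\dv$ is typical and $|t|\le\min(2,cn/T^2)$, then $\dv^t\in Z$.
\end{claim}

\begin{proof}
By Lemma~\ref{l:scale}, there is a constant $M\ge1$ such that $\chi(y_v)=0$ outside $U=\{v:|\beta_v|\le MT\}$. By~\eqref{eq:unit}, the sets $K\subseteq U$ containing a given $v\in U$ have total weight $\Theta(D/T)$. Given $\alpha\in\R^n$, let $E=\sum_{K\subseteq U}w_K|\alpha_K|\le\slack(\alpha)$, and let $E_v$ be the part of this sum with $v\in K$.

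Divide $[-MT,MT]$ into cells as in Claim~\ref{c:core}. Each now contains $\Theta(n/T)$ vertices. For $u$ and $v$ in the same or adjacent cells, the same replacement gives $|\alpha_u-\alpha_v|\lesssim(E_u+E_v)T/D$. Choose representatives minimising $E_v$. Their values $E_v$ sum to $O(ET/n)$, so their values $\alpha_v$ all lie within $O(ET^2/(nD))$ of one number $\bar\alpha$. Hence $\sum_{v\in U}|\alpha_v-\bar\alpha|\lesssim ET^2/D$.

Summing $k|\bar\alpha|\le|\alpha_K|+\sum_{v\in K}|\alpha_v-\bar\alpha|$ over $K\subseteq U$ with weights $w_K$ gives the same bound for $n|\bar\alpha|$. Therefore
\[
\alpha\cdot(\dv^t-\dv)\lesssim\frac{|t|D}n\sum_{v\in U}|\alpha_v|\lesssim\frac{|t|T^2}n\slack(\alpha),
\]
and the claim follows from the criterion after~\eqref{eq:slack}.
\end{proof}

Fix $a>0$, and fix $t\ne0$ with $|t|\le c\min(a,1)$. Let $\dv$ be typical with $R(\dv)\ge a$. By Claim~\ref{c:flow}, $\dv^{2t}\in Z$, so concavity gives $H(\dv^t)\ge H(\dv)/2$. After discarding a set of points $\dv$ of probability $o(1)$, we may assume that $\dv^t$ is typical too. Denote its parameters by $\beta'$ and $T'$. By concavity,
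\[
-\beta'\cdot(\dv^t-\dv)\le H(\dv^t)-H(\dv)\le-\beta\cdot(\dv^t-\dv).
\]
By Lemma~\ref{l:scale}, the outer terms are $-(t+o(1))DT'$ and $-(t+o(1))DT$. Put $h=\sqrt{2R(\dv)}$ and $h'=\sqrt{2R(\dv^t)}$. Lemma~\ref{l:smooth}(c) turns these inequalities into
\[
-\frac{t+o(1)}{h'}\le h'-h\le-\frac{t+o(1)}h.
\]
As $h'\ge h/2$, we get $h'/h=1+O(|t|/a)$, and so $R(\dv^t)=R(\dv)-t+O(t^2/a)$. Comparing volumes yields
\begin{equation}\label{eq:step}
e^t\,\pr(R\ge a)\le\pr(R\ge a-t-Ct^2/a)+o(1).
\end{equation}

Let $f(a)$ be a subsequential pointwise limit of the monotone functions $\pr(R\ge a)$. Iterate~\eqref{eq:step} with steps $t$ of either sign, and let the step size tend to zero. This gives $e^af(a)\le e^bf(b)$ for all $a,b>0$, so $e^af(a)$ is constant. For fixed $x>0$, the event $\dv\in Z_{x/n}$ has probability $e^{-x}+o(1)$. For typical points it implies $R\ge cx$, by Lemma~\ref{l:smooth}(b). Hence $f(0+)=1$ and $f(a)=e^{-a}$.

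It remains to pass to $k$-graphical sequences. If two points satisfying (T1) differ by at most $k$ in each coordinate, then~\eqref{eq:cube} and concavity show that their entropies have ratio $1+o(1)$. By Lemma~\ref{l:round}, $R$ therefore has the same limit law on $Z\cap L$. By Theorem~\ref{t:main}, it also has this limit law on the $k$-graphical sequences.

For $\dv\in\W$ we have $\tr A^{-1}\le2\tau=o(1)$, so the eigenvalues of $A$ lie between $1$ and $kD$. Hence~\eqref{eq:main} gives $\log\Num(\dv)=H(\dv)+O(n\log n)$. Since $DN\sim n^{2k-1}/(k!\,(k-1)!)$, the theorem holds with
\begin{equation}\label{eq:bk}
b_k=\frac{k!\,(k-1)!}{2c_k}=\frac{3\,k!\,(k-1)!}{2\pi^2g_*^{*k}(0)}.
\end{equation}
\end{proof}

\end{document}
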